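\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\vp}{\varphi}
\newcommand{\Dv}{\Delta\varphi}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Duration of Primary Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how long a primary inflation must last in order to leave a homogeneous seed region for a secondary inflation at a lower scale. The known logarithmic condition on the $e$-fold number fails when quantum fluctuations of the secondary inflaton greatly exceed its allowable range. For a self-interacting test field with initially Gaussian fluctuations, we prove upper and lower bounds on the required $e$-fold number which agree up to a constant factor and grow as a power of the hierarchy of scales. For small fluctuations, we obtain a logarithmic condition which is weaker than the original one and optimal up to an additive constant.
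\end{abstract}

\newpage

A small-field inflation far below the Planck scale%
\footnote{The reduced Planck mass is set to unity.}
is usually started from a horizon-size region in which the inflaton $\vp$ is smooth and lies within a narrow range $\Dv$ of some value $\vp_0$. Izawa \cite{Iza} proposed that such a seed is left behind by an earlier, primary inflation in a separate sector. Planckian gradients are diluted by $e^{-N'}$ in $N'$ $e$-folds, which led him to the sufficient condition
\begin{equation}
 N' > N_0 \equiv \ln \frac{1}{H\Dv},
 \label{old}
\end{equation}
with $H$ the Hubble parameter of the secondary inflation.

However, a primary inflation with Hubble parameter $H'$ also generates fluctuations of size $H'/2\pi$ in $\vp$ \cite{Flu}, and it does so until its very end. Among the many two-stage scenarios \cite{Pan,Car}, those of Ref.\cite{Pan} take these fluctuations into account and have parameters for which they are harmless. Large fluctuations have instead been regarded as helpful, since they carry $\vp$ to the desired value somewhere \cite{Lin}. But the field must also be smooth there. The probability of a smooth patch has been estimated for thermal and similar initial states \cite{Ber,Her}, and Ref.\cite{Ber} weighs it against an inflationary volume factor. To our knowledge, the $e$-fold number needed for a seed has not been determined when $H'\gg\Dv$. We determine it here, up to a constant factor, in the following model.

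Let $\vp$ be a minimally coupled test field with potential $V$ in a flat Friedmann universe, with $H\le H'\le1$ and $H\le\Dv\le1$. Between the two inflations the equation of state is a constant $w\in(-1/3,1/3]$. We put $p=2/(1+3w)$, so that $p=1$ for radiation and $p=2$ for matter.%
\footnote{We exclude $p=3/2,5/2,\dots$, for which the mode functions contain logarithms.}
The scale factor is $a=(p/H)\eta^p$, and the Hubble parameter falls from $H'$ to $H$ as the conformal time $\eta$ runs from $\eta_e=1/\kappa$ to $1$. The two hierarchies of the problem are
\begin{equation}
 \kappa=\left(\frac{H'}{H}\right)^{1/(p+1)},\qquad
 \sigma=\frac{H'}{2\pi\Dv}.
\end{equation}
The comoving wave numbers which left the horizon in the primary inflation range from $k_0=k_ee^{-N'}$ to $k_e=p\kappa$, and the inflated region is $|x|<1/k_0$. The field $u=(\vp-\vp_0)/\Dv$ obeys
\begin{equation}
 \ddot u+\frac{2p}{\eta}\dot u-\nabla^2u=-\eta^{2p}f(u),\qquad
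 f=\frac{p^2}{H^2\Dv}\frac{dV}{d\vp},
 \label{eom}
\end{equation}
where a dot stands for $\partial/\partial\eta$.

We describe the outcome of the primary inflation, as usual, by a frozen classical random field.%
\footnote{This neglects $V$ and the variation of $H'$ during the primary inflation, and omits the modes which never left the horizon.}
At $\eta=\eta_e$,
\begin{equation}
 u=u_e\equiv u_c+\chi,\qquad \dot u=0,\qquad
 \hat\chi(k)=\sigma\sqrt{2\pi^2/k^3}\;W(k)\,\hat\xi(k).
 \label{data}
\end{equation}
Here a hat denotes the Fourier transform and $\xi$ is unit white noise on $\mathbb R^3$. The window is $W(k)=\theta(k/k_e)-\theta(k/k_0)$, with $\theta$ a fixed smooth monotone function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The function $u_c$ is the remnant of the chaotic initial condition. It is arbitrary, except that it contains no wave numbers above $k_e$ and its physical gradient is at most $e^{-N'}$, as in Ref.\cite{Iza}:
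\begin{equation}
 |\nabla u_c|\le g\equiv p\,\kappa^{-p}e^{N_0-N'}.
\end{equation}
It need not pass through the allowable range, and we denote its offset by $D=|u_c(0)|\Dv$.

Let $\br{k}=\sqrt{1+k^2}$ and $\|v\|_t^2=\int\br{k}^{2t}|\hat v|^2d^3k/(2\pi)^3$. Fix any tolerance $\Theta>0$, and let $s$ be $1$ or $0$. A ball of comoving radius $3$ in the inflated region is called a {\it seed} if, at $\eta=1$, the pair $(u,\dot u)$ agrees on it with some pair $(v_0,v_1)$ satisfying
\begin{equation}
 \|v_0\|_s+\|v_1\|_{s-1}\le\Theta .
 \label{seed}
\end{equation}
The physical radius is $3p/H$. For $s=1$ this is the requirement of Ref.\cite{Iza}, namely $|\vp-\vp_0|\lesssim\Dv$ and $|\partial\vp|\lesssim H\Dv$, in the root-mean-square sense. The choice $s=0$ is more lenient, since it tolerates steep ripples of small amplitude.

We take $V$ smooth and bounded below, with a second derivative of at most quadratic growth, so that Eq.(\ref{eom}) has a unique smooth solution. Its flatness is expressed by
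\begin{equation}
 |f(u)|\le\mu(1+|u|^q),\qquad q=1+\frac{2s}{2p-1},
 \label{flat}
\end{equation}
with a sufficiently small constant $\mu$. This always allows a small slope and a small mass term at $\vp_0$. For $p=s=1$ it allows a quartic hilltop. The bound on $\mu$, the positive constants $c$ and $C$, and the constants implicit in $\lesssim$ depend only on $p$, $\Theta$ and $\theta$.

A simple count indicates what to expect. A mode with $k>1$ has reentered the horizon by $\eta=1$, and its amplitude has fallen to $\sigma k^{-p}$. It contributes $\sigma k^{-r}$ to Eq.(\ref{seed}), where $r=p-s$. All the modes for which this is large must be accidentally small in a seed. We therefore define
\begin{equation}
 K=\min(\kappa,\bar\sigma^{1/r}),\qquad
 I=K^3\ln\frac{e\bar\sigma}{K^r},\qquad
 N_*=N_0+I+\frac{D}{H'},
 \label{new}
\end{equation}
with $\bar\sigma=\max(\sigma,1)$, and $K=\kappa$ if $r=0$. We shall prove the following statements on the probability $P$ that there is a seed anywhere in the inflated region.

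\begin{itemize}
\item[(A)] {\it Let $\sigma,\kappa\ge C$. Then $P\le Ce^{3N'-cI}$ for every $u_c$. Moreover, if $N'\le cN_*$, then $P\le1/2$ for some $u_c$ with the given offset $D$.}
\item[(B)] {\it $P\to1$ as $N'/N_*\to\infty$, uniformly in $H$, $H'$, $\Dv$, $V$ and $u_c$.}
\item[(C)] {\it If $D\le c\Dv$ and
\begin{equation}
 e^{-N'}\le c\,\kappa^pH\Dv,
 \label{weak}
\end{equation}
then $P\ge1-C\sigma^2N'$. Conversely, if $e^{-N'}\ge C\kappa^pH\Dv$ and $\sigma^2N'\le1$, then $P\le Ce^{-N'}$ for some $u_c$ with $D=0$.}
\end{itemize}

We first translate the seed condition into conditions on $u_e$. A typical region may evolve quite nonlinearly, but we only need to follow the field in the past of a seed, where it remains under control.

Put $\nu=p-1/2$ and $\Lambda_\gamma(z)=\Gamma(1+\gamma)(2/z)^\gamma J_\gamma(z)$. This is an even entire function of exponential type one, with $\Lambda_\gamma(0)=1$ and $|\Lambda_\gamma(z)|\lesssim\br{z}^{-\gamma-1/2}$ for real $z$. The mode functions for $f=0$ are
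\begin{equation}
\begin{aligned}
 A&=\Lambda_\nu(k\eta), &
 \dot A&=-\frac{k^2\eta}{2p+1}\Lambda_{\nu+1}(k\eta),\\
 B&=\frac{\eta^{1-2p}}{2p-1}\Lambda_{-\nu}(k\eta),\qquad &
 \dot B&=-\eta^{-2p}\Lambda_{-\nu-1}(k\eta),
\end{aligned}
\label{modes}
\end{equation}
with $\eta^{2p}(\dot AB-A\dot B)=1$. By the Paley--Wiener--Schwartz theorem \cite{Hor}, each of these four multipliers is a convolution with a kernel supported in $|x|\le\eta$. For $\eta\le1$ we have
\begin{equation}
 |A|\lesssim\eta^{-p}\br{k}^{-p},\qquad
 |B|\lesssim\eta^{1-2p}\br{k}^{p-1}.
 \label{AB}
\end{equation}

Let $\Omega$ be a spacetime region whose slices lie in a ball of radius $4$, and let $F$ equal $f(u)$ in $\Omega$ and vanish outside. Suppose that $v$ solves Eq.(\ref{eom}) with $F$ in place of $f$, and that $v=u$ in $\Omega$. Define
\begin{equation}
 \hat\alpha=\eta^{2p}(B\dot{\hat v}-\dot B\hat v),\qquad
 \hat\beta=\eta^{2p}(\dot A\hat v-A\dot{\hat v}),\qquad
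 X=\|\alpha\|_{-r}+\|\beta\|_{s+p-1}.
 \label{ab}
\end{equation}
Then $\hat v=A\hat\alpha+B\hat\beta$ and $\dot{\hat v}=\dot A\hat\alpha+\dot B\hat\beta$, while $\dot{\hat\alpha}=-\eta^{4p}B\hat F$ and $\dot{\hat\beta}=\eta^{4p}A\hat F$. At $\eta=1$, Eq.(\ref{modes}) shows that $X$ is equivalent to $\|v\|_s+\|\dot v\|_{s-1}$. At earlier times, Eq.(\ref{AB}) and $p\ge1$ give $\|v\|_s\lesssim\eta^{1-2p}X$ and $|\dot X|\lesssim\eta^{2p+1}\|F\|_0$. The Sobolev inequality $\|v\|_{L^{2q}}\lesssim\|v\|_s$ and Eq.(\ref{flat}) then yield
\begin{equation}
 |\dot X|\lesssim\mu\,\eta^{2p+1}\left(1+\eta^{q(1-2p)}X^q\right)\le\mu(1+X^q),
 \label{cons}
\end{equation}
since $q(2p-1)\le2p+1$. Thus, if $X$ is bounded by a constant at either end of $[\eta_e,1]$, it changes only by $O(\mu)$, however large $\kappa$ is.

Let $(\alpha_e,\beta_e)$ be the fields (\ref{ab}) built from the data (\ref{data}):
\begin{equation}
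 \hat\alpha_e=\Lambda_{-\nu-1}(k\eta_e)\,\hat u_e,\qquad
 \hat\beta_e=-\frac{\eta_e^{2p+1}k^2}{2p+1}\Lambda_{\nu+1}(k\eta_e)\,\hat u_e .
 \label{abe}
\end{equation}
Suppose there is a seed centered at $y$. Take $\Omega=\{|x-y|<2+\eta\}$ and solve backward for $v$ from the pair in Eq.(\ref{seed}). Causality gives $v=u$ in $\Omega$, so that $X(\eta_e)\le C$. The support of the kernels gives $\alpha(\eta_e)=\alpha_e$ in $|x-y|<2$. Hence a seed at $y$ requires
\begin{equation}
 \Big|\int\alpha_eh\,d^3x\Big|\le C\|h\|_r
 \quad\mbox{for all smooth $h$ supported in $|x-y|<2$.}
 \label{nec}
\end{equation}

For the converse, fix a smooth function $\zeta$ which equals $1$ in $|x|\le4$, vanishes in $|x|\ge5$, and satisfies $|\hat\zeta(k)|\lesssim e^{-\sqrt k}$. Any cutoff of Gevrey order less than two will do \cite{Hor}. With $\zeta_y(x)=\zeta(x-y)$, define the seminorm
\begin{equation}
 Z_y[u_e]^2=\sum_{l\in\mathbb Z^3/2}\left(
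 \br{l}^{-2r}\big|\widehat{\zeta_y\alpha_e}(l)\big|^2
 +\br{l}^{2(s+p-1)}\big|\widehat{\zeta_y\beta_e}(l)\big|^2\right).
 \label{Z}
\end{equation}
It is equivalent to the norm $X$ of $(\zeta_y\alpha_e,\zeta_y\beta_e)$, since $\zeta$ is supported inside a cube of side $4\pi$. In particular, it is controlled by the $L^2$ norms in $|x-y|<5$ of $\alpha_e$ and of the derivatives of $\beta_e$ of orders $0,\dots,\lceil p\rceil$. Solve forward for $v$ from $(\zeta_y\alpha_e,\zeta_y\beta_e)$, with $\Omega=\{|x-y|<4-\eta\}$. Again $v=u$ in $\Omega$, and Eq.(\ref{cons}) provides a constant $\epsilon>0$ such that
\begin{equation}
 Z_y[u_e]\le\epsilon\quad\mbox{implies Eq.(\ref{seed}) for the ball centered at $y$.}
 \label{suf}
\end{equation}
The potential has dropped out of Eqs.(\ref{nec}) and (\ref{suf}). What remains is a small-ball problem for a Gaussian field, to which we apply standard tools \cite{Li}.

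Let us prove the first part of (A). We may assume $k_0\le1/3$, and hence $N'>1$, since otherwise there is no room for a seed. Every ball of radius $2$ contains a cube of the unit lattice, and the inflated region contains at most $Ce^{3N'}$ such cubes. It thus suffices to bound the probability of Eq.(\ref{nec}) for test functions supported in one cube, say $(0,1)^3$.

Fix a smooth $h_0$ supported in this cube, with $\|h_0\|_0=1$ and $\|\nabla h_0\|_0=\lambda$. For an integer $n\ge1$, the functions $n^{3/2}h_0(nx-j)$ with $j\in\{0,\dots,n-1\}^3$ have disjoint supports. Let $Y_j$ be their integrals against $\alpha_e$. Their linear combination $h$ with coefficients $z_j$ obeys $\|h\|_0=|z|$, $\|\nabla h\|_0=\lambda n|z|$ and $\|h\|_r\lesssim n^r|z|$, the last by interpolation between integer orders. Therefore Eq.(\ref{nec}) requires $|Y|\le Cn^r$.

At most a quarter of $\|h\|_0^2$ comes from $k>2\lambda n$. At most a fraction $1/(6\pi^2)$ comes from $k<1$, because $|\hat h|\le\|h\|_0$. In the remaining range we have $W=1$ and $\Lambda_{-\nu-1}(k\eta_e)\ge1/2$, provided $n\le c\kappa$. So the variance of $z\cdot Y$ is at least $c\sigma^2n^{-3}|z|^2$, and the density of the Gaussian vector $Y$ is at most $(c\sigma^2/n^3)^{-n^3/2}$, whatever its mean. A ball of radius $\rho$ in $n^3$ dimensions has volume at most $(2\pi e\rho^2/n^3)^{n^3/2}$. We obtain
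\begin{equation}
 P\le Ce^{3N'}\left(\frac{C_1n^r}{\sigma}\right)^{n^3}
 \qquad(1\le n\le c\kappa).
\end{equation}
Choose $n=\lfloor c_1K\rfloor$ with a small constant $c_1$, so that $n\ge c_1K/2$ for large $\sigma$ and $\kappa$. For $r>0$ we can arrange $C_1n^r/\sigma\le K^r/(e\sigma)$. For $r=0$ and large $\sigma$ we have $C_1/\sigma\le(e\sigma)^{-1/2}$. In both cases $P\le Ce^{3N'-cI}$.

The other lower bounds on $N'$ need only one test function per cube. Note that the first multiplier in Eq.(\ref{abe}) leaves an affine function unchanged. For $u_c=D/\Dv+gx_1$, take $h$ with $\int h=0$ and $\int x_1h=1$. Then $\int\alpha_eh$ has mean $g$ and variance $\lesssim\sigma^2$. For $u_c=D/\Dv$, take $\int h=1$, which gives mean $D/\Dv$ and variance $\lesssim\sigma^2N'$. For these two choices, Eq.(\ref{nec}) implies respectively
\begin{equation}
 P\lesssim e^{3N'-cg^2/\sigma^2}\quad(g\ge C),\qquad
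 P\lesssim e^{3N'-cD^2/(H'^2N')}\quad(D\ge C\Dv).
 \label{aux}
\end{equation}
The first bound proves the converse part of (C).

For $\sigma\ge1$ put $M=\ln(\kappa/H'^2)$. Then $g\ge g/\sigma\ge e^{M-N'}$ and $N_0\le(p+1)M+\ln(2\pi\sigma)\lesssim M+I$. Hence the largest of $I$, $M$ and $D/H'$ is at least a fixed fraction of $N_*$, and it is large when $\sigma$ and $\kappa$ are. If $N'$ is a small enough fraction of it, the corresponding one of our three bounds gives $P\le1/2$. This completes (A).

We turn to the sufficient conditions. On $u_c$, the factors $\Lambda$ in Eq.(\ref{abe}) act as convolutions with rapidly decreasing smooth kernels of width $\eta_e$, since $u_c$ is band-limited. Thus $u_c-u_c(y)$ contributes $O(g)$ to $\alpha_e$ near $y$, and $O(\eta_e^{2p-m}g)$ to the $m$-th derivatives of $\beta_e$. As $\lceil p\rceil\le2p$, we get
\begin{equation}
 Z_y[u_c-u_c(0)]\lesssim g(1+|y|).
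 \label{cl}
\end{equation}
For $u_e=\chi$, let $V_l$ be the expectation of the $l$-th summand in Eq.(\ref{Z}). We have $\eta_e^{2p+1}k^2\br{k}^{s+p-1}\lesssim\br{k}^{-r}$ for $k\le k_e$, and $\br{l}^t\lesssim\br{k}^t\br{l-k}^{|t|}$. For $N'\ge1$ these give
\begin{equation}
\begin{aligned}
 V_l&\lesssim\sigma^2\int\frac{d^3k}{k^3}\,W^2\br{k}^{-2r}e^{-\sqrt{|l-k|}}\\
 &\lesssim\sigma^2\br{l}^{-3-2r}\,\mathbf 1_{|l|\le2k_e}+\sigma^2N'e^{-\sqrt{|l|}/2}.
\end{aligned}
\label{var}
\end{equation}
The last term covers both the range $k<1$ and the case $|l|>2k_e$.

Under Eq.(\ref{weak}), both $g$ and $k_0$ are at most $pc$. Hence the ball about the origin lies in the inflated region, and $N'\ge\ln(3\kappa)$. With $D\le c\Dv$, Eq.(\ref{cl}) gives $Z_0[u_c]\le\epsilon/2$. The expectation of $Z_0[\chi]^2$ is $\sum V_l\lesssim\sigma^2N'$. Markov's inequality and Eq.(\ref{suf}) complete (C).

It remains to prove (B). All limits below refer to $N'/N_*\to\infty$, in which $N'\to\infty$ and $\bar\sigma$, $\kappa$ and $e^{N_0}$ are all $e^{o(N')}$. We first show that
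\begin{equation}
 {\rm Prob}\left(Z_y[\chi]\le\epsilon/4\right)\ge e^{-o(N')}.
 \label{ball}
\end{equation}
Now $Z_y[\chi]^2$ is a sum of squares of centered real Gaussian variables, four for each $l$. If $\Sigma$ is their covariance matrix, Hadamard's inequality gives
\begin{equation}
 \mathbb E\,e^{-N'Z_y[\chi]^2}=\det(1+2N'\Sigma)^{-1/2}\ge\prod_l(1+2N'V_l)^{-2}.
 \label{had}
\end{equation}
The left-hand side exceeds the probability in Eq.(\ref{ball}) by at most $e^{-\epsilon^2N'/16}$. So we only need $\sum\ln(1+2N'V_l)=o(N')$, and we may treat the two terms of Eq.(\ref{var}) separately.

The second term contributes $O(\ln^7(2+\sigma^2N'^2))$. This is $O(\ln^7N')$, because $\Dv\ge H$ implies $\bar\sigma\le K^{p+1}$, and $K^3\le N'$. For the first term put $T=N'/I\to\infty$, so that
\begin{equation}
 N'\bar\sigma^2=QK^{3+2r},\qquad
 Q=T\,\frac{\bar\sigma^2}{K^{2r}}\ln\frac{e\bar\sigma}{K^r}.
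\end{equation}
Its contribution is at most $\sum_{|l|\le2k_e}\ln[1+CQ(K/\br{l})^{3+2r}]$. If $K<\kappa$, then $r>0$ and $Q=T$, and this sum is $O(T^{3/(3+2r)}I)$. If $K=\kappa$, it is $O(\kappa^3(1+\ln Q))=O(I(1+\ln T))$. Both are $o(N')$, which proves Eq.(\ref{ball}).

We must still convert Eq.(\ref{ball}) into a seed somewhere, although distant regions are correlated and the offset $D$ has to be overcome. Write the contribution of $\chi$ to $(\alpha_e,\beta_e)$ as $(G_\alpha*\xi,G_\beta*\xi)$. Recall that a multiplier whose $m$-th derivatives are $O(k^{\gamma-m})$ for all $m$, with $\gamma>-3$, has a kernel which is $O(|x|^{-3-\gamma})$ for $x\ne0$. This follows by integrating by parts in each dyadic shell. Therefore
\begin{equation}
\begin{gathered}
 |\nabla^mG_\alpha|\lesssim\sigma|x|^{-3/2-m},\qquad
 |\nabla^mG_\beta|\lesssim\sigma|x|^{-7/2-m},\\
 \big|G_\alpha-\sigma(4\pi|x|^3)^{-1/2}\big|\lesssim\sigma\big(k_0^{3/2}+|x|^{-7/2}\big).
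\end{gathered}
\label{ker}
\end{equation}
In the second line we have subtracted the kernel of $\sigma\sqrt{2\pi^2/k^3}$. The first error is the integral of the part removed by $\theta(k/k_0)$. The second comes from the factor $\Lambda_{-\nu-1}(k\eta_e)\theta(k/k_e)-1$, which leaves a multiplier with $\gamma=1/2$.

Let $d=e^{N'/6}$, and take the points $y_j=(jd^2,0,0)$ with $1\le j\le d$. They lie well inside the inflated region, since $k_0d^3\to0$. Let $U_j$ be the ball of radius $d$ about $y_j$, and let $\chi_j$ be the part of $\chi$ generated by the noise in $U_j$. Let $\delta_j$ be the contribution to $\alpha_e(y_j)$ of the noise outside all these balls. The fields $\chi_j$ are independent of each other and of the collection $\{\delta_j\}$. We decompose
\begin{equation}
 u_e=\chi_j+b_j+R_j,\qquad b_j=u_c(0)+\delta_j,
\end{equation}
which defines the remainder $R_j$.

The classical part of $Z_{y_j}[R_j]$ is $O(gd^3)\to0$ by Eq.(\ref{cl}). Its random part comes from the variation of the outside contribution across $|x-y_j|<5$ and from the other balls. By Eq.(\ref{ker}) it has mean square at most
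\begin{equation}
 C\sigma^2\int_{|x|>d}|x|^{-5}d^3x+C\sigma^2\,d\cdot d^3\cdot(d^2)^{-3}\lesssim\frac{\sigma^2}{d^2}.
\end{equation}
Since $\sigma^2/d\to0$, we have $Z_{y_j}[R_j]\le\epsilon/2$ for all $j$ with probability tending to one.

Each $\delta_j$ has variance $\lesssim\sigma^2N'$, so the expected fraction of the $j$ with $|\delta_j|>\sigma N'^{3/4}$ tends to zero. Also $|u_c(0)|=2\pi\sigma D/H'=\sigma\,o(N')$. With probability tending to one, at least half of the $j$ therefore have $|b_j|=\sigma\,o(N')$. We fix the outside noise and consider such a $j$.

The constant $b_j$ can be absorbed in the noise inside $U_j$. Let $\psi(x)$ equal $G_\alpha(y_j-x)$ for $\sqrt d<|x-y_j|<d$ and vanish elsewhere. Eq.(\ref{ker}) gives $\|\psi\|_0^2=(1+o(1))\sigma^2N'/12$. Adding $b_j\psi/\|\psi\|_0^2$ to $\xi$ raises $\alpha_e(y_j)$ by exactly $b_j$. By Eq.(\ref{ker}) and the Cauchy--Schwarz inequality, the resulting change of $\chi_j$ differs from the constant $b_j$ by $O(|b_j|\sigma d^{-1/2}/\|\psi\|_0)\to0$ in the seminorm $Z_{y_j}$.

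By the Cameron--Martin formula \cite{Li}, a shift of white noise by a function of $L^2$ norm $\rho$ leaves a symmetric event with at least $e^{-\rho^2/2}$ times its original probability. Furthermore Eq.(\ref{ball}) holds for $\chi_j$, since restricting the noise only lowers the variances in Eq.(\ref{had}). Thus
\begin{equation}
 {\rm Prob}\left(Z_{y_j}[\chi_j+b_j]\le\epsilon/2\right)
 \ge\exp\left(-\frac{b_j^2}{2\|\psi\|_0^2}-o(N')\right)=e^{-o(N')}.
\end{equation}
These are independent trials, and there are at least $\lfloor e^{N'/6}\rfloor/2$ of them. One of them succeeds with probability tending to one, and Eq.(\ref{suf}) then provides a seed. This proves (B).

We conclude that, for large $\sigma$ and $\kappa$, the $e$-fold number which secures a seed is $N_*$, up to a constant factor. This holds without any assumption that the inflaton starts in its allowable range. The term $I$ is a power of the hierarchy. With the criterion of Ref.\cite{Iza}, it reads%
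\footnote{The logarithm, which appears when $K=\kappa$, arises from suppressing modes near $k_e$ far below their typical size. It should be regarded as a property of the classical description (\ref{data}).}
\begin{equation}
 I=\left(\frac{H'}{H}\right)^{3/2}\ln(e\sigma)\quad\mbox{(radiation)},\qquad
 I=\left(\frac{H'}{2\pi\Dv}\right)^3\quad\mbox{(matter, $\sigma\le\kappa$)}.
\end{equation}
Even the lenient criterion $s=0$ gives $I=\sigma^3$ and $I=\sigma^{3/2}$, respectively, as long as $K<\kappa$. In particular, no fixed multiple of $N_0$ is sufficient: for $H\to0$ with $H'$ fixed and $\Dv=\sqrt H$, say, (A) gives $P\to0$. Since non-eternal slow-roll inflation lasts at most of order $H'^{-2}$ $e$-folds \cite{Ark}, it is too short whenever $I\gg H'^{-2}$.

When $\sigma^2N'\ll1$ and $D\ll\Dv$, on the other hand, Eq.(\ref{old}) may be relaxed to Eq.(\ref{weak}). The gain $\kappa^p$ is the familiar expansion between the two stages (cf.\ Ref.\cite{Pan}), and (C) shows that it cannot be improved beyond a constant. We have not evaluated the constants, nor determined the crossover between the two regimes.

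These results concern seeds in the sense of Eq.(\ref{seed}) on a homogeneous background.%
\footnote{Metric perturbations are not included. Nor do we exclude a secondary inflation which starts in another way, for example inside a topological defect \cite{Top}.}
Within this setting, a primary inflation of moderate length in a separate sector must end with $H'\lesssim\Dv$ if it is to prepare a much lower secondary inflation. Otherwise one needs a further ingredient, such as an intermediate stage of inflation or a coupling between the sectors that makes the secondary inflaton heavy \cite{IKY}.

\newpage

\begin{thebibliography}{99}

\bibitem{Iza}
 Izawa~K.-I., {\sl Primary Inflation}, hep-ph/9710479.

\bibitem{Flu}
 A.~Vilenkin and L.H.~Ford, Phys.~Rev. {\bf D26} (1982) 1231; \\
 A.D.~Linde, Phys.~Lett. {\bf B116} (1982) 335; \\
 A.A.~Starobinsky, Phys.~Lett. {\bf B117} (1982) 175.

\bibitem{Pan}
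 C.~Panagiotakopoulos and N.~Tetradis, hep-ph/9710526; \\
 G.~Lazarides and N.~Tetradis, hep-ph/9802242.

\bibitem{Car}
 J.J.M.~Carrasco, R.~Kallosh, and A.~Linde, Phys.~Rev. {\bf D92} (2015) 063519; \\
 K.~Dimopoulos and M.~Artymowski, arXiv:1610.06192; \\
 For a study in numerical relativity, M.~Corman and W.E.~East, arXiv:2212.04479.

\bibitem{Lin}
 A.~Linde, arXiv:1710.04278, Section 7.1.

\bibitem{Ber}
 L.~Berezhiani and M.~Trodden, arXiv:1504.01730; arXiv:2211.06222.

\bibitem{Her}
 M.P.~Hertzberg and D.~Jim\'enez-Aguilar, arXiv:2505.22763.

\bibitem{Hor}
 L.~H\"ormander, {\sl The Analysis of Linear Partial Differential Operators I}
 (Springer, 1983), Sections 1.3 and 7.3.

\bibitem{Li}
 For a review, W.V.~Li and Q.-M.~Shao, in {\sl Handbook of Statistics}, Vol.~19
 (North-Holland, 2001), p.~533.

\bibitem{Ark}
 N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis, E.~Trincherini, and G.~Villadoro,
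 arXiv:0704.1814.

\bibitem{Top}
 A.D.~Linde, Phys.~Lett. {\bf B327} (1994) 208; \\
 A.~Vilenkin, Phys.~Rev.~Lett. {\bf 72} (1994) 3137.

\bibitem{IKY}
 Izawa~K.-I., M.~Kawasaki, and T.~Yanagida, hep-ph/9707201.

\end{thebibliography}
\end{document}
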